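\documentclass{amsproc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathcal F}}

\begin{document}
\title[An explicit planar Anosov diffeomorphism]{An explicit planar Anosov
diffeomorphism without fixed points, not conjugate to a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsumoto's theorem that a fixed point free Anosov
diffeomorphism of the plane need not be topologically conjugate to a
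translation. The example is a linear map restricted to an open disc, and the
metric is given by a closed formula.
\end{abstract}

\maketitle

\section{Introduction}

W. White \cite{W} found a complete metric on the plane for which a
translation is hyperbolic. This led P. Mendes \cite{Me} to conjecture that
translations are, up to topological conjugacy, the only Anosov
diffeomorphisms of the plane without fixed points. S. Matsumoto \cite{Ma}
constructed a counterexample. In this note we give a much simpler one. We
work with the same definition as \cite{Ma}.

\begin{definition}\label{def}
Let $F$ be a $C^1$ diffeomorphism of $\R^2$. We call $F$ {\em Anosov} if one
can find a continuous Riemannian metric $m$ and a transverse pair $\FF^u$,
$\FF^s$ of continuous foliations with $C^1$ leaves such that
\\
(1) $m$ is complete,
\\
(2) $F$ permutes the leaves of $\FF^u$, and also those of $\FF^s$,
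\\
(3) for some $C>0$ and $\lambda>0$, and for all $n\in\N$,
\begin{align}
\Abs{DF^n(v)}_m&\geq C^{-1}e^{\lambda n}\Abs{v}_m,\quad \forall v\in T\FF^u,
\label{eu}\\
\Abs{DF^n(v)}_m&\leq Ce^{-\lambda n}\Abs{v}_m,\quad \forall v\in T\FF^s.
\label{es}
\end{align}
\end{definition}

\medskip
{\sc Main Theorem} (Matsumoto \cite{Ma}). {\em The plane admits an
orientation preserving Anosov diffeomorphism that has no fixed point and is
not topologically conjugate to any translation.}

\medskip
In \cite{Ma}, the diffeomorphism is glued together from pieces containing
Reeb components, and the metric is built region by region, by iteration and
interpolation. We follow instead a strategy of J. Groisman and Z. Nitecki
\cite[Section 2]{GN1}: restrict a hyperbolic linear map to an invariant open
disc, enlarge the Euclidean metric until the boundary is infinitely far
away, and identify the disc with $\R^2$ by the Riemann mapping theorem. They
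multiply the Euclidean metric by an invariant function, and their examples
all satisfy the conjecture. They later proved the conjecture for time one
maps of $C^1$ flows \cite{GN2}.

What is new here is the choice of the disc, which meets both axes but omits
the origin, and of the metric (\ref{metric}), which weights the two
directions by different, noninvariant functions. The shape of the disc is
suggested by the two sequences of Reeb components in \cite[Figure 1]{Ma}.
From that paper we also borrow the use of a reversing symmetry, and the
non-Hausdorff orbit space as the obstruction to conjugacy. The idea of proving
completeness by means of infinitely many bands of definite width goes back
to \cite{W}. No result of these papers is needed in the proof.

The diffeomorphism is defined in Section 2 and the metric in Section 3.
Section 4 establishes completeness and concludes the proof.

\section{Construction of the disc and the diffeomorphism}

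\begin{notation}
Put $A(x,y)=(4x,\tfrac14y)$ and $\sigma(x,y)=(y,x)$, so that
$\sigma A\sigma=A^{-1}$. Put
$$
J=\bigcup_{n\in\Z}\,(2\cdot4^n,\,4^{n+1})\subset(0,\infty).
$$
\end{notation}

The set $J$ is open, $4J=J$, and for every $n\in\Z$,
\begin{equation}\label{gap}
4^n\leq\abs{t}\leq2\cdot4^n\ \Longrightarrow\ t\notin J.
\end{equation}
Our disc is the union of a quadrant and two families of strips (Figure 1):
$$
U=\{x>0,\ y>0\}\cup(J\times\R)\cup(\R\times J).
$$
This set is open, does not contain the origin, and satisfies
$A(U)=\sigma(U)=U$.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.8]
\fill[gray!30] (0,0) rectangle (4.8,4.8);
\foreach \t in {2,0.5,0.125,0.03125}{
  \fill[gray!30] (\t,-1.4) rectangle ({2*\t},0.1);
  \fill[gray!30] (-1.4,\t) rectangle (0.1,{2*\t});}
\draw[dotted] (-1.6,0)--(5,0) node[right]{$x$};
\draw[dotted] (0,-1.6)--(0,5) node[above]{$y$};
\fill (0,3) circle (1.8pt) node[left]{$(0,3)$};
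\fill (3,0) circle (1.8pt) node[below]{$(3,0)$};
\node at (2.6,2.6) {$U$};
\end{tikzpicture}
\caption{The disc $U$. It meets each axis in a sequence of open intervals,
which $A$ shifts.}
\end{figure}

\begin{lemma}\label{disc}
The set $U$ is $C^\infty$ diffeomorphic to $\R^2$.
\end{lemma}

\begin{proof}
For $(x,y)\in U$, the number $M=\max(x,y)$ is positive, and the segment from
$(x,y)$ to $(M,M)$ lies in $U$. Indeed, it lies in the quadrant if $x,y>0$,
in $J\times\R$ if $y\leq0$, and in $\R\times J$ if $x\leq0$. Sliding along
these segments, we deformation retract $U$ onto the ray $\{x=y>0\}$. Thus
$U$ is a simply connected domain in $\C$, different from $\C$. By the Riemann
mapping theorem, such a domain is biholomorphic to the open unit disc, hence
diffeomorphic to $\R^2$.
\end{proof}

We may therefore work on $U$ in place of $\R^2$. Let $F=A\vert_U$, and let
$\FF^u$ and $\FF^s$ be the horizontal and the vertical foliation of $U$,
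respectively. Then $F$ preserves the orientation and both foliations, and it
has no fixed point.

\section{Hyperbolic norms on $T\FF^u$ and $T\FF^s$}

Let $d(t)$ be the distance from $t\in\R$ to $\R\setminus J$, and put
$$
g(t)=d(t)/\sqrt{\abs{t}}\quad(t\neq0),\qquad g(0)=0.
$$
Both functions are positive on $J$ and zero elsewhere. The function $d$ is
Lipschitz, so $g$ is locally Lipschitz on $\R\setminus\{0\}$. Since
$d(t)\leq\abs{t}$, the function $g$ is also continuous at $0$. Writing
$t^+=\max(t,0)$, define
$$
\phi(x,y)=x^+y^++g(x)+d(y).
$$
This is a continuous function on $\R^2$, positive on $U$ and zero elsewhere.
Hence
\begin{equation}\label{metric}
m=a(x,y)^2\,dx^2+a(y,x)^2\,dy^2,\qquad\text{where }\ a=1+\frac1\phi,
\end{equation}
is a continuous Riemannian metric on $U$, for which $\sigma$ is an isometry.

\begin{lemma}\label{hyp}
The inequalities {\rm(\ref{eu})} and {\rm(\ref{es})} hold with $C=1$ and
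$e^\lambda=2$.
\end{lemma}

\begin{proof}
From $4J=J$ we get $d(4t)=4d(t)$ and $g(4t)=2g(t)$. Therefore
$$
\phi(4x,\tfrac14y)=x^+y^++2g(x)+\tfrac14d(y)\leq2\phi(x,y),
$$
and so $a\circ F\geq\tfrac12a$. For a horizontal vector $v$ at $p\in U$, of
Euclidean length $\abs{v}$, this gives
$$
\Abs{DF(v)}_m=4\,a(F(p))\,\abs{v}\geq2\,a(p)\,\abs{v}=2\Abs{v}_m,
$$
which implies (\ref{eu}). The isometry $\sigma$ exchanges the two foliations
and conjugates $F$ to $F^{-1}$. So $F^{-1}$ expands vertical vectors by a
factor of at least $2$, which implies (\ref{es}).
\end{proof}

\section{Completeness and the end of the proof}

We show that each point outside $U$ is surrounded by infinitely many square
frames of definite $m$-width. All paths are piecewise $C^1$. For
$z=(x_0,y_0)$ and $r>0$, let
$$
S_r(z)=\{(x,y)\mid\max(\abs{x-x_0},\abs{y-y_0})=r\}.
$$

\begin{lemma}\label{frame}
For each $z\in\R^2\setminus U$ there is $c>0$ with the following property.
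If $r=4^{-n}$ and $n\in\N$ is large enough, then every path in $U$ joining
$S_r(z)$ and $S_{2r}(z)$ has $m$-length at least $c$.
\end{lemma}

\begin{proof}
Let $z=(x_0,y_0)$. We claim that there is $K>0$ such that, for all large $n$,
\begin{equation}\label{small}
\phi\leq Kr\quad\text{on}\quad
W_r=\{r\leq\abs{x-x_0}\leq2r,\ \abs{y-y_0}\leq2r\}.
\end{equation}
As $z\notin U$, all three terms of $\phi$ vanish at $z$. The terms $x^+y^+$
and $d(y)$ are Lipschitz near $z$, so they are $O(r)$ on $W_r$. The same
applies to $g(x)$ if $x_0\neq0$. If $x_0=0$, then $g(x)$ is identically zero
on $W_r$ by (\ref{gap}). This proves (\ref{small}).

Now take a path $\gamma$ in $U$ from $S_r(z)$ to $S_{2r}(z)$, and stop it
when it first meets $S_{2r}(z)$. Suppose that $\abs{x-x_0}=2r$ at this
endpoint. Since $\abs{x-x_0}\leq r$ at the initial point, there is a last
time at which $\abs{x-x_0}=r$. From then on $\gamma$ stays in $W_r$, where
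$a\geq1/(Kr)$, and its $x$-coordinate changes by $r$. So its $m$-length is at
least $1/K$.

In the remaining case $\abs{y-y_0}=2r$ at the endpoint, and the same argument
applies to the path $\sigma\circ\gamma$ and the point $\sigma(z)\notin U$.
Take $c$ to be the smaller of the two bounds.
\end{proof}

\begin{corollary}\label{complete}
Every Cauchy sequence in $(U,m)$ converges.
\end{corollary}

\begin{proof}
Since $a\geq1$, such a sequence $(z_k)$ is also Cauchy for the Euclidean
metric, and has a Euclidean limit $z\in\R^2$. Suppose $z\notin U$. Fix $n_0$
so large that Lemma \ref{frame} applies for $n\geq n_0$ and that $z_1$ lies
outside the square bounded by $S_{2\cdot4^{-n_0}}(z)$. Given $N\in\N$, take
$k$ such that $z_k$ lies inside the square bounded by $S_{4^{-n_0-N}}(z)$.
Every path in $U$ from $z_1$ to $z_k$ crosses the $N$ disjoint frames between
$S_{2r}(z)$ and $S_r(z)$, where $r=4^{-n}$ and $n_0\leq n<n_0+N$. So the
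$m$-distance from $z_1$ to $z_k$ is at least $Nc$. As $N$ is arbitrary, this
contradicts the boundedness of a Cauchy sequence. Hence $z\in U$, and by the
continuity of $m$ the sequence converges to $z$ in $(U,m)$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemmas \ref{disc} and \ref{hyp} and Corollary \ref{complete}, $F$ is an
orientation preserving Anosov diffeomorphism of the plane $U$, without fixed
points. Since $3\in J$, the points $(0,3)$ and $(3,0)$ belong to $U$, and as
$n\to\infty$,
$$
p_n=(3\cdot4^{-n},\,3)\to(0,3),\qquad F^n(p_n)=(3,\,3\cdot4^{-n})\to(3,0).
$$
Suppose a homeomorphism $h:U\to\R^2$ conjugates $F$ to the translation by a
vector $w$. Then the sequence $nw=h(F^n(p_n))-h(p_n)$ converges. This forces
$w=0$, which is impossible because $F$ is not the identity.
\end{proof}

\medskip
{\sc Final remark}. The sequence $(p_n)$ shows that the distinct orbits of
$(0,3)$ and $(3,0)$ have no disjoint neighbourhoods in $U/\langle F\rangle$.
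So the orbit space is non-Hausdorff, as it is in \cite{Ma}. Our
diffeomorphism and foliations are $C^\infty$, and the metric can be made
$C^\infty$ as well. Indeed, a partition of unity gives a smooth function
$\tilde a$ on $U$ with $a\leq\tilde a\leq2a$. With $\tilde a$ in place of
$a$, the metric (\ref{metric}) is still complete, and (\ref{eu}) and
(\ref{es}) hold with $C=2$ and $e^\lambda=2$.

\end{document}
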